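\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\der}{\mathrm d}
\DeclareMathOperator{\lsp}{lsp}
\DeclareMathOperator{\blsp}{blsp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}

\title[Spectral rigidity without a trace formula]{Spectral rigidity of layered planets without a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
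We give an elementary proof of the theorem of de Hoop, Ilmavirta and Katsnelson that a ball with a discontinuous radial wave speed is spectrally rigid, even if its interfaces are allowed to move. The proof uses no trace formula and no periodic rays. We cut the radial equation at a depth where the waves are evanescent, show that the eigenvalues of the truncated problem can hardly move, and count them. The Herglotz condition within each layer is the only geometric hypothesis that remains. We also give a short, self-contained proof of their theorem on the rigidity of the length spectrum with countable noise, which covers two wave types.
\end{abstract}

\maketitle

\section{Introduction}

We prove by one-dimensional arguments that a spherically symmetric planet with finitely many interfaces cannot be deformed radially without changing its spectrum. This result is due to de Hoop, Ilmavirta and Katsnelson~\cite{HIK24}, who had earlier treated smooth wave speeds~\cite{HIK22}.

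The planet is the ball $M=\bar B(0,1)\subset\R^3$, and its metric is $c^{-2}$ times the Euclidean one. The wave speed $c$ depends only on $r=|x|$. Given radii
\[
1=r_0>r_1>\dots>r_K>r_{K+1}=0,
\]
we call $\{r_k<r<r_{k-1}\}$ the $k$th \emph{layer}, $1\le k\le K+1$, and we let $c$ jump at the \emph{interfaces} $r_1,\dots,r_K$. The Laplace--Beltrami operator is $\Delta_c=c^3\nabla\cdot c^{-1}\nabla$. We realize $-\Delta_c$ on $L^2(M,c^{-3}\der x)$ through the form $\int_M c^{-1}|\nabla v|^2\dd x$ on $H^1(M)$. This imposes the Neumann condition at the surface and the continuity of $v$ and $c^{-1}\partial_rv$ at the interfaces. We write $\spec(c)$ for its set of eigenvalues and $\lsp(c)$ for the set of lengths of periodic broken rays. The subset $\blsp(c)$ comes from the \emph{basic} rays, which stay in one layer (section~\ref{sec:rays}).

The proof in~\cite{HIK24} has two stages. The first recovers $\blsp(c)$ from the spectrum by a wave trace formula. It involves WKB and Debye expansions, Poisson summation, steepest descent, and hypotheses that exclude degenerate rays and cancellations. The second shows that $\blsp(c)$ is rigid. It relies on the density of stable periodic rays, proved in~\cite{HIK22}, and on the injectivity of generalized Abel transforms. The later paper~\cite{HIK25} also goes through the trace formula, and we know of no other proof.

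Our proof of spectral rigidity needs neither stage. Put
\[
\rho(r)=r/c(r).
\]
A mode of angular order $l$ and frequency $l/p$ is evanescent where $\rho<p$. If the radial equation is cut at such a point, the eigenvalues of the truncated problem up to that frequency are exponentially close to $\spec(c)$. They depend continuously on the deformation, while $\spec(c)$ is fixed and sparse, so they are almost constant. Counting them gives the Abel transform of the profile above the cut. We then lower the cut one layer at a time. One more comparison of eigenvalues is needed at an interface below which the speed drops.

Several of the ideas have a history. Popov and Topalov~\cite{PT12,PT16} replaced the wave trace by continuous families of quasimodes, which cannot cross the gaps of a fixed spectrum. Lemma~\ref{lem:frozen} is their argument, with truncated eigenfunctions in place of their microlocal construction. Recovering a profile from eigenvalue asymptotics at known angular order was studied by Brodskii and Levshin~\cite{BL} and Gurarie~\cite{Gu}. We use the Weyl law and Abel's inversion as in Colin de Verdi\`ere~\cite{CdV}; see also~\cite{HIHZ} for Love waves. In those two papers, different potential wells are separated by a trace formula under genericity assumptions, whereas here the deformation separates them. Related results for radial potentials are in~\cite{CS,GGHN}.

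For the length spectrum we take from~\cite{HIK22,HIK24} the principle that a continuous function with countably many values is constant, and the use of radial rays to fix the interfaces. We combine these with the classical travel time inversion of Herglotz and Wiechert~\cite{He,WZ}. The passage from rational to arbitrary angles is familiar from convex billiards~\cite{Si}.

\subsection{Conditions on the wave speed}

Four geometric conditions appear in~\cite{HIK24}, and we keep their labels. The periodic conjugacy condition (A1) and the principal amplitude injectivity condition (A2) serve the trace formula and play no role here. The other two are:
\begin{enumerate}
\item[(A3)] \emph{Countable conjugacy condition.} In each layer, only countably many radii are the turning radius of a maximal geodesic of that layer with conjugate endpoints.
\item[(A4)] \emph{Smooth Herglotz condition.} Inside each layer, $\partial_r\rho>0$.
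\end{enumerate}
The jumps of $c$ may have either sign, so rays may be trapped. The conditions are used as follows.

\begin{center}
\begin{tabular}{l|c|c|c|c}
 & (A1) & (A2) & (A3) & (A4)\\ \hline
Length spectral rigidity, in \cite{HIK24} and here & & & X & X\\
Spectral rigidity in \cite{HIK24} & X & X & X & X\\
Spectral rigidity here & & & & X
\end{tabular}
\end{center}

\subsection{Main results}

\begin{definition}
Wave speeds $c_\tau$, $\tau\in(-\eps,\eps)$, with interfaces $r_1(\tau),\dots,r_K(\tau)$ form a \emph{Herglotz family} if:
\begin{itemize}
\item each $r_k$ is a $C^1$ function of $\tau$;
\item on each layer, $c_\tau$ satisfies (A4) and extends to a positive $C^{1,1}$ function on $[r_k(\tau),r_{k-1}(\tau)]$;
\item the one-sided limits of $c_\tau$ differ at each interface;
\item $(r,\tau)\mapsto c_\tau(r)$ is $C^1$ off the interfaces.
\end{itemize}
The family is \emph{admissible}, in the sense of~\cite{HIK24}, if every $c_\tau$ also satisfies (A3). It is \emph{trivial} if $c_\tau=c_0$ and $r_k(\tau)=r_k(0)$ for all $\tau$ and $k$.
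\end{definition}

\begin{theorem}[Length spectral rigidity with countable noise]\label{thm:length}
An admissible family is trivial if $\bigcup_\tau\blsp(c_\tau)$ is countable. In particular, it is trivial if $\blsp(c_\tau)$ and $S(\tau)\subset\R$ are countable sets and
\[
\blsp(c_\tau)\cup S(\tau)=\blsp(c_0)\cup S(0)\qquad\text{for all }\tau.
\]
\end{theorem}

The second statement is \cite[Theorem 1.2]{HIK24}. Its consequences \cite[Corollaries 1.3 and 1.4]{HIK24} follow at once, since each set below contains the relevant basic length spectra.

\begin{corollary}[One or two polarizations]
An admissible family is trivial if $\lsp(c_\tau)$, or $\blsp(c_\tau)$, is countable and independent of $\tau$. Two admissible families with common interfaces are both trivial if the set of lengths of periodic rays, with conversions between the two speeds allowed, is countable and independent of $\tau$.
\end{corollary}

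\begin{theorem}[Spectral rigidity]\label{thm:spec}
A Herglotz family is trivial if $\spec(c_\tau)=\spec(c_0)$ for all $\tau$.
\end{theorem}

This contains \cite[Theorem 1.6]{HIK24}, which assumes in addition (A1), (A2), (A3), the countability of $\lsp(c_\tau)$, and the equality of multiplicities.

\begin{remark}
We do not reprove the trace formula of~\cite{HIK24}, which is of independent interest. Nor do we treat the extensions to the spectra of elastic operators that are outlined there.
\end{remark}

Section~\ref{sec:prelim} contains the preliminaries. The two theorems are proved in sections~\ref{sec:length} and~\ref{sec:spec}, independently of each other.

\section{Unpacking the assumptions}\label{sec:prelim}

\subsection{Uniform bounds}

The definition of a Herglotz family asks for no uniformity in $\tau$ near the interfaces, but we may assume it.

\begin{lemma}\label{lem:baire}
It suffices to prove Theorems~\ref{thm:length} and~\ref{thm:spec} when $1/c_\tau$ and the $C^{1,1}$ norms of $c_\tau$ on the layers are bounded uniformly in $\tau$.
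\end{lemma}

\begin{proof}
Let $B(\tau)<\infty$ be the supremum of $c_\tau$, $1/c_\tau$, $|\partial_rc_\tau|$, and the absolute difference quotients of $\partial_rc_\tau$ between points of a common layer. At fixed points off the interfaces these quantities are continuous in $\tau$, so $B$ is lower semicontinuous. By Baire's theorem every parameter interval has an open subinterval on which $B$ is bounded. The special case of the theorem applies there. Hence $r_k'$ and $\partial_\tau c_\tau$ vanish for a dense set of $\tau$, and by continuity for all $\tau$.
\end{proof}

We assume these bounds from now on. Then $\rho_\tau(r)$ is continuous in $(r,\tau)$ up to the boundary of each layer. It maps the $k$th layer increasingly onto an interval $(a_k(\tau),b_k(\tau))$ whose endpoints are continuous in $\tau$. We have $a_{K+1}=0$. At the $k$th interface $\rho$ has the limit $a_k$ from above and $b_{k+1}$ from below. The difference $a_k-b_{k+1}$ never vanishes, so its sign does not depend on $\tau$. We often omit $\tau$ from the notation.

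\subsection{Layers as measures}

Let $m_k=m_k(\tau)$ be the image under $\rho$ of the measure $\der r/r$ on the $k$th layer. For $r$ in this layer,
\[
m_k\bigl((\rho(r),\infty)\bigr)=\log(r_{k-1}/r).
\]
So $m_k$ and $r_{k-1}$ determine $r_k$ and the profile in the layer. Since $r_0=1$, \emph{a family is trivial as soon as every $m_k$ is independent of $\tau$.}

For a measure $m$ on $(0,\infty)$ with bounded support and $\int s\dd m(s)<\infty$, set
\[
\A m(p)=\int\sqrt{(s^2-p^2)_+}\dd m(s),\qquad p\ge0.
\]

\begin{lemma}[Abel]\label{lem:abel}
For $p_0\ge0$, the values of $\A m$ on $(p_0,\infty)$ determine $m$ on $(p_0,\infty)$.
\end{lemma}

\begin{proof}
For $q>p_0$, Fubini's theorem gives
\[
\int_q^\infty\frac{2p\,\A m(p)}{\sqrt{p^2-q^2}}\dd p=\frac\pi2\int(s^2-q^2)_+\dd m(s).
\]
The right derivative of this with respect to $q^2$ is $-\frac\pi2m((q,\infty))$.
\end{proof}

\subsection{Basic rays}\label{sec:rays}

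This subsection is needed only for Theorem~\ref{thm:length}. A broken ray is \emph{basic} if it stays in one layer and either reflects only from the top of that layer or runs radially between its top and bottom.

Fix a layer, drop the index $k$, and put $D=\A m$. In a plane through the origin the metric is $\rho^2(r^{-2}\der r^2+\der\theta^2)$. Along a unit speed geodesic the ray parameter $p=\rho^2\dot\theta$ is constant, and $|\dot r|/r=\rho^{-2}\sqrt{\rho^2-p^2}$. A geodesic that leaves the top of the layer with $a<p<b$ turns where $\rho=p$ and returns to the top. It subtends the angle $2\alpha(p)$, where
\begin{equation}\label{eq:alpha}
\alpha(p)=\int_{s>p}\frac{p\dd m(s)}{\sqrt{s^2-p^2}},
\end{equation}
and half of its length is
\[
\int_{s>p}\frac{s^2\dd m(s)}{\sqrt{s^2-p^2}}=D(p)+p\alpha(p).
\]
We need three facts about these rays.
\begin{enumerate}
\item[(R1)] If $\alpha(p)\in\pi\Q$, the ray closes up after finitely many reflections. So a positive integer multiple of $D(p)+p\alpha(p)$ lies in $\blsp(c)$.
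\item[(R2)] If $k\le K$, the radial ray has period $2\int\der r/c=2D(0)\in\blsp(c)$.
\item[(R3)] Under (A3), $\alpha$ is not constant on any interval. Otherwise a one-parameter family of maximal geodesics issuing from one point would end at a common point, and all of them would have conjugate endpoints.
\end{enumerate}

\section{Proofs: Rigidity of the length spectrum}\label{sec:length}

\subsection{Auxiliary results}

We assume the hypotheses of Theorem~\ref{thm:length} and work in one layer. The function $D(p,\tau)$ is continuous. It is nonincreasing in $p$, and it is positive exactly when $p<b(\tau)$. Let
\[
\Omega=\{(p,\tau):a(\tau)<p<b(\tau)\}.
\]

\begin{lemma}\label{lem:reg}
On $\Omega$ the derivatives $\partial_pD$ and $\partial_p^2D$ exist and are continuous, and $\partial_pD=-\alpha$.
\end{lemma}

\begin{lemma}\label{lem:legendre}
Near any point of $\Omega$ where $\partial_p^2D\ne0$, the function $D$ is independent of $\tau$.
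\end{lemma}

\subsection{Proof of Theorem~\ref{thm:length}}

The diving rays fix the profile in the layer, and the radial ray fixes where the layer ends.

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $T$ be a compact parameter interval, and let $\tau_0$ maximize $a$ on $T$. Take $p\in(a(\tau_0),b(\tau_0))$ with $\partial_p^2D(p,\tau_0)\neq0$, and consider the set of $\tau\in T$ for which
\[
D(p,\tau)=D(p,\tau_0)\quad\text{and}\quad\partial_p^2D(p,\tau)=\partial_p^2D(p,\tau_0).
\]
The first equality forces $p<b(\tau)$, so $(p,\tau)\in\Omega$ and the second makes sense. This set is closed by Lemma~\ref{lem:reg} and open in $T$ by Lemma~\ref{lem:legendre}. Hence it is all of $T$.

By (R3), such $p$ are dense in $[a(\tau_0),b(\tau_0)]$. Thus $D(\cdot,\tau)=D(\cdot,\tau_0)$ on this interval for every $\tau\in T$. Both functions vanish at $b(\tau_0)$, and hence beyond it. By Lemma~\ref{lem:abel}, $m(\tau)=m(\tau_0)$ on $(a(\tau_0),\infty)$.

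For the central layer $a=0$, and we are done. For any other layer, $m(\tau)-m(\tau_0)$ is a nonnegative measure, because $m(\tau_0)$ lives on $(a(\tau_0),\infty)$. The integral of $s$ against this measure is $D(0,\tau)-D(0,\tau_0)$. By (R2) the continuous function $D(0,\cdot)$ has countably many values, so it is constant. Therefore $m(\tau)=m(\tau_0)$.
\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Fubini's theorem gives $D(p)=\int_p^b\alpha(q)\dd q$. It remains to show that $\alpha$ and $\partial_p\alpha$ are continuous near each $(p_0,\tau_0)\in\Omega$. Split the integral~\eqref{eq:alpha} at a fixed $s_1\in(p_0,b(\tau_0))$. The part over $s>s_1$ has no singularity. Written as an integral in $r$, it is seen to be continuous together with its $p$-derivatives.

The density of $m$ is $w(s,\tau)=1/(r\partial_r\rho_\tau(r))$, where $\rho_\tau(r)=s$. On $\Omega$ it is continuous, and locally uniformly Lipschitz in $s$. With $s=p\cosh v$, the other part becomes
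\[
\int_0^{\arcosh(s_1/p)}p\,w(p\cosh v,\tau)\dd v.
\]
This is continuous, and its $p$-derivative is
\[
\int_p^{s_1}\frac{\partial_s(sw)(s,\tau)}{\sqrt{s^2-p^2}}\dd s-\frac{s_1w(s_1,\tau)}{\sqrt{s_1^2-p^2}}.
\]
Here $\partial_s(sw)$ is bounded, and so it is weak-$*$ continuous in $\tau$ because $w$ is continuous. The kernel $\mathbf 1_{(p,s_1)}(s)(s^2-p^2)^{-1/2}$ is continuous in $p$ with values in $L^1$. So the derivative is continuous too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:legendre}]
Since $\partial_p\alpha\ne0$, we can solve $\alpha(p,\tau)=\theta$ near the given point. The solution $p=P(\theta,\tau)$ is continuous on an open rectangle and $C^1$ in $\theta$. Consider the Legendre transform
\[
L(\theta,\tau)=D(P,\tau)+\theta P,\qquad\text{for which}\quad\partial_\theta L=P.
\]
If $\theta\in\pi\Q$, then $L(\theta,\cdot)$ has countably many values by (R1), so it is constant. By continuity $L$ is independent of $\tau$ for every $\theta$. The same then holds for $P=\partial_\theta L$ and for $D(P,\tau)=L-\theta P$.
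\end{proof}

\section{Proofs: Rigidity of the spectrum}\label{sec:spec}

\subsection{The radial equation}

We assume the hypotheses of Theorem~\ref{thm:spec} and write $\Sigma$ for the common spectrum. Comparison with the Euclidean ball by the min-max principle gives
\begin{equation}\label{eq:sparse}
\#(\Sigma\cap[0,\lambda])=O(\lambda^{3/2}),\qquad\lambda\to\infty.
\end{equation}
We use the depth coordinate
\[
t=\int_r^1\frac{c(r')}{(r')^2}\dd r'\in[0,\infty),\qquad\text{for which}\quad\rho\dd t=-\frac{\der r}{r}.
\]
The interfaces lie at depths $t_k(\tau)$ that are continuous in $\tau$. In each layer $\rho_\tau(t)$ is strictly decreasing in $t$, and it is continuous in $(t,\tau)$ up to the interfaces.

Let $Y$ be a normalized spherical harmonic of degree $l\ge1$, and let $h=(l(l+1))^{-1/2}$. Throughout, $h$ tends to zero along this sequence. For $v=u(t)Y$ with $u$ real,
\[
h^2\int_Mc^{-1}|\nabla v|^2\dd x=\int(h^2u'^2+\rho^2u^2)\dd t,\qquad
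\int_Mc^{-3}|v|^2\dd x=\int\rho^4u^2\dd t.
\]
So the equation $-h^2\Delta_cv=Ev$ reads
\begin{equation}\label{eq:ode}
-h^2u''+\rho^2u=E\rho^4u,
\end{equation}
and the interface conditions just say that $u$ and $u'$ are continuous. If $u\in H^2(0,\infty)$ has bounded support and $u'(0)=0$, then $uY$ is in the domain of $\Delta_c$. For every real $E$ the spectral theorem then gives
\begin{equation}\label{eq:quasi}
\dist(E,h^2\Sigma)\,\|\rho^2u\|\le\|\rho^{-2}(-h^2u''+\rho^2u-E\rho^4u)\|,
\end{equation}
with norms in $L^2(\der t)$.

\subsection{Auxiliary results}

\begin{definition}
Let $T$ be a compact parameter interval and $p_0>0$. A \emph{well of level $p_0$ over $T$} is a compact interval of depths $J_\tau\subset[0,\infty)$, of fixed positive length and moving continuously with $\tau\in T$, each end of which is of one of two kinds:
\begin{itemize}
\item a \emph{free} end is at the surface $t=0$ for all $\tau\in T$;
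\item a \emph{clamped} end is, for all $\tau\in T$, inside a layer at a point where $\rho_\tau<p_0$.
\end{itemize}
\end{definition}

A well may contain any number of interfaces. Let $E_1(h,\tau)\le E_2(h,\tau)\le\cdots$ be the eigenvalues of~\eqref{eq:ode} on $J_\tau$, with $u'=0$ at a free end and $u=0$ at a clamped end. Let $m_J(\tau)$ be the image under $\rho_\tau$ of the measure $\rho_\tau\dd t$ on $J_\tau$.

\begin{lemma}\label{lem:frozen}
For a well of level $p_0$ over $T$ there is $\delta>0$ such that, for all small $h$ and all $n$, the function $\min(E_n(h,\cdot),p_0^{-2})$ varies by at most $e^{-\delta/h}$ on $T$.
\end{lemma}

\begin{lemma}\label{lem:weyl}
For a well of level $p_0$ over $T$, the restriction of $m_J(\tau)$ to $(p_0,\infty)$ is independent of $\tau\in T$.
\end{lemma}

\begin{lemma}\label{lem:wall}
If $k\le K$ and $a_k<b_{k+1}$, then $a_k$ is independent of $\tau$.
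\end{lemma}

\subsection{Proof of Theorem~\ref{thm:spec}}

We use wells that reach from the surface to a depth near the bottom of the $k$th layer.

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Suppose inductively that $m_1,\dots,m_{k-1}$ are independent of $\tau$. We show that $m_k$ is too. Let $\tau_0$ be any parameter value.

Assume first that $k\le K$ and $b_{k+1}<a_k$. At $\tau=\tau_0$, choose $p_0\in(b_{k+1},a_k)$ and a depth $t_*$ in layer $k+1$. For $\tau$ near $\tau_0$, the interval $J=[0,t_*]$ is a well of level $p_0$, and
\begin{equation}\label{eq:sum}
m_J=m_1+\dots+m_k\quad\text{on }(p_0,\infty).
\end{equation}
Since $m_k$ lives on $(p_0,\infty)$, Lemma~\ref{lem:weyl} shows that $m_k$ is constant near $\tau_0$. As $\tau_0$ is arbitrary, $m_k$ is constant.

In the remaining cases $a_k$ is constant, either by Lemma~\ref{lem:wall} or because $a_{K+1}=0$. Fix any $p_0>a_k$. At $\tau=\tau_0$, choose $t_*$ in layer $k$ with $\rho(t_*)<p_0$. Again $[0,t_*]$ is a well of level $p_0$ for $\tau$ near $\tau_0$, and~\eqref{eq:sum} holds. So the restriction of $m_k$ to $(p_0,\infty)$ is locally constant in $\tau$, hence constant. Letting $p_0\downarrow a_k$ finishes the induction.
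\end{proof}

\subsection{Proofs of the lemmas}

Constants denoted by $C$ do not depend on $h$.

\begin{proof}[Proof of Lemma~\ref{lem:frozen}]
By compactness there are $\eta,\gamma>0$, with $8\eta$ less than the length of the well, such that
\[
\rho_\tau^2-p_0^{-2}\rho_\tau^4\ge\gamma^2
\]
within distance $4\eta$ of each clamped end, for all $\tau\in T$. Let $u$ be a real eigenfunction on $J_\tau$ with $\|u\|=1$ and eigenvalue $E\le p_0^{-2}$.

Near a clamped end, use the distance to that end as the variable, and choose the sign of $u$ so that $u'(0)>0$. By~\eqref{eq:ode}, $h^2u''\ge\gamma^2u$ on $(0,4\eta]$ as long as $u\ge0$. So $u$ is positive, increasing and convex there. Moreover,
\[
(h^2u'^2-\gamma^2u^2)'=2u'(h^2u''-\gamma^2u)\ge0,
\]
whence $hu'\ge\gamma u$. As $\eta\,u(3\eta)^2\le\|u\|^2=1$, we obtain
\[
u(2\eta)\le e^{-\gamma\eta/h}u(3\eta)\le\eta^{-1/2}e^{-\gamma\eta/h}.
\]
On $[0,\eta]$ we have $0\le u\le u(2\eta)$ and, by convexity, $0\le u'\le u(2\eta)/\eta$.

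Let $\chi$ be a smooth cutoff, moving with the well, that vanishes near the clamped ends and equals $1$ at distance at least $\eta$ from them. Apply~\eqref{eq:quasi} to $\chi u$, extended by zero. The error in the equation is $-h^2(\chi''u+2\chi'u')$, so for small $h$
\begin{equation}\label{eq:close}
\dist(E,h^2\Sigma)\le Ce^{-\gamma\eta/h},
\end{equation}
uniformly in $\tau\in T$ and in the eigenvalue $E\le p_0^{-2}$.

After translating $J_\tau$ to a fixed interval, $\rho_\tau$ is bounded above and away from zero, and it depends continuously on $\tau$ in $L^1$. Since $H^1$ embeds in $L^\infty$, the min-max principle shows that $E_n(h,\cdot)$ is continuous. The range of $\min(E_n(h,\cdot),p_0^{-2})$ is therefore an interval. By~\eqref{eq:sparse} and~\eqref{eq:close} it is covered by $O(h^{-3})$ intervals of length $2Ce^{-\gamma\eta/h}$. The claim follows with $\delta=\gamma\eta/2$.
\end{proof}

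\begin{proof}[Proof of Lemma~\ref{lem:weyl}]
Let $N_h(p,\tau)$ be the number of $n$ with $E_n(h,\tau)<p^{-2}$. By the min-max principle, this is the number of negative eigenvalues of $-h^2\partial_t^2-W$ on $J_\tau$, where $W=p^{-2}\rho^4-\rho^2$. The one-dimensional Weyl law gives
\begin{equation}\label{eq:weyl}
\lim_{h\to0}\pi hN_h(p,\tau)=\int_{J_\tau}\sqrt{W_+}\dd t=\frac1p\,\A m_J(p).
\end{equation}
Indeed, for constant $W$ on an interval of length $d$, with Dirichlet or Neumann conditions, the count is $d\sqrt{W_+}/(\pi h)+O(1)$. The piecewise continuous case follows by squeezing $W$ between step functions and using Dirichlet--Neumann bracketing.

Let $p>q>p_0$ and $\tau,\sigma\in T$. By Lemma~\ref{lem:frozen}, $N_h(p,\tau)\le N_h(q,\sigma)$ for small $h$. Apply~\eqref{eq:weyl}, let $q\uparrow p$, and then exchange $\tau$ and $\sigma$. This shows that $\A m_J$ is independent of $\tau$ on $(p_0,\infty)$. Lemma~\ref{lem:abel} completes the proof.
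\end{proof}

For the last lemma we use the lowest mode trapped just below the interface. We show that a change in $a_k$ would move its eigenvalue by more than Lemma~\ref{lem:frozen} allows.

\begin{proof}[Proof of Lemma~\ref{lem:wall}]
Write $a=a_k$ and $b=b_{k+1}$, and regard $\rho_\tau$ as a function of $y=t-t_k(\tau)$. Then $\rho_\tau(0^-)=a<b=\rho_\tau(0^+)$. It suffices to show that $a$ is constant near a given $\tau_0$.

\emph{Step 1: The profile just below the interface is fixed.}
Choose a small $\eta>0$, a level $p_1<b(\tau_0)$ and a compact interval $T$ around $\tau_0$ such that, for $\tau\in T$, the points $-\eta$ and $\eta$ lie in layers $k$ and $k+1$, and
\[
\rho_\tau<p_1\quad\text{on }[-\eta,0)\cup\{\eta\}.
\]
Then $J=[-\eta,\eta]$ is a well of level $p_1$. For $p\ge p_1$, the set $\{y\in(0,\eta):\rho_\tau(y)>p\}$ has length $\int_{s>p}s^{-1}\dd m_J(s)$, which is independent of $\tau$ by Lemma~\ref{lem:weyl}. Since $\rho_\tau$ is continuous and strictly decreasing on $(0,\eta)$, it follows that
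\begin{equation}\label{eq:same}
\rho_\tau=\rho_{\tau_0}\quad\text{on }(0,\eta_1],\qquad\tau\in T,
\end{equation}
where $\eta_1\in(0,\eta)$ is defined by $\rho_{\tau_0}(\eta_1)=p_1$. In particular $b$ is constant on $T$.

\emph{Step 2: If $a$ varies, the lowest mode is exponentially small above the interface.}
Suppose that $a$ is not constant on $T$. Then its range is a nondegenerate interval, on which the polynomial $V(s)=s^2-b^{-2}s^4$ is not constant. So $V(a(\sigma))<V(a(\tau))$ for some $\sigma,\tau\in T$. Choose $\beta>0$ and $\eta_2\in(0,\eta)$ with
\[
V(\rho_\sigma)\le V(\rho_\tau)-2\beta\quad\text{on }[-\eta_2,0).
\]
Fix $p_0\in(p_1,b)$. Then $[-\eta_2,\eta_1]$ is a well of level $p_0$ over $T$. Let $E$ and $\tilde E$ be its lowest eigenvalues at $\tau$ and $\sigma$. They are the minima over $H^1_0$ of the corresponding Rayleigh quotients
\begin{equation}\label{eq:rayleigh}
\frac{\int(h^2u'^2+\rho^2u^2)\dd y}{\int\rho^4u^2\dd y}.
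\end{equation}
Both are at least $b^{-2}$, because $\rho\le b$ in the well. Fixed test functions supported close to $0^+$ show that both tend to $b^{-2}$ as $h\to0$. Since $b^{-2}<p_0^{-2}$, Lemma~\ref{lem:frozen} gives $|E-\tilde E|\le e^{-\delta/h}$ for small $h$.

Let $u$ be a real eigenfunction for $E$ with $\|u\|=1$, and use it as a test function at $\sigma$. By~\eqref{eq:same} and $E\to b^{-2}$, for small $h$ we have
\begin{align*}
(\tilde E-E)\int\rho_\sigma^4u^2\dd y
&\le\int\bigl(h^2u'^2+(\rho_\sigma^2-E\rho_\sigma^4)u^2\bigr)\dd y\\
&=\int_{-\eta_2}^0\bigl((\rho_\sigma^2-E\rho_\sigma^4)-(\rho_\tau^2-E\rho_\tau^4)\bigr)u^2\dd y
\le-\beta\int_{-\eta_2}^0u^2\dd y.
\end{align*}
Hence $\|u\|_{L^2(-\eta_2,0)}\le Ce^{-\delta/(2h)}$.

\emph{Step 3: The smallness spreads across the interface.}
By~\eqref{eq:ode}, $|u''|\le Ch^{-2}|u|$. The Sobolev inequality on $(-\eta_2,0)$ therefore gives
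\[
|u(0)|+|u'(0)|\le Ch^{-2}e^{-\delta/(2h)}.
\]
Gr\"onwall's inequality for the pair $(u,hu')$ then gives
\[
|u(y)|\le Ch^{-2}e^{(Cy-\delta/2)/h},\qquad0\le y\le\eta_1.
\]
So there is $y_0\in(0,\eta_1)$, independent of $h$, with $\|u\|_{L^2(-\eta_2,y_0)}\to0$. On the rest of the well, $\rho_\tau\le\rho_\tau(y_0)<b$. Now~\eqref{eq:rayleigh} yields
\[
\liminf_{h\to0}E\ge\rho_\tau(y_0)^{-2}>b^{-2},
\]
which contradicts $E\to b^{-2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL}
M.~A. Brodskii and A.~L. Levshin,
\emph{Asymptotic method of the determination of velocity cross-section of the Earth according to its natural frequency},
Dokl. Akad. Nauk SSSR \textbf{233} (1977), 312--315.

\bibitem{CS}
R.~Carlson and C.~Shubin,
\emph{Spectral rigidity for radial Schr\"odinger operators},
J. Differential Equations \textbf{113} (1994), 338--354.

\bibitem{CdV}
Y.~Colin de Verdi\`ere,
\emph{A semi-classical inverse problem II: reconstruction of the potential},
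arXiv:0802.1643.

\bibitem{GGHN}
D.~Gobin, B.~Gr\'ebert, B.~Helffer and F.~Nicoleau,
\emph{On uniqueness of radial potentials for given Dirichlet spectra with distinct angular momenta},
arXiv:2509.26485.

\bibitem{Gu}
D.~Gurarie,
\emph{Semiclassical eigenvalues and shape problems on surfaces of revolution},
J. Math. Phys. \textbf{36} (1995), 1934--1944.

\bibitem{He}
G.~Herglotz,
\emph{\"Uber das Benndorfsche Problem der Fortpflanzungsgeschwindigkeit der Erdbebenstrahlen},
Phys. Z. \textbf{8} (1907), 145--147.

\bibitem{HIHZ}
M.~V. de Hoop, A.~Iantchenko, R.~D. van der Hilst and J.~Zhai,
\emph{Semiclassical inverse spectral problem for elastic Love waves in isotropic media},
arXiv:1908.10529.

\bibitem{HIK22}
M.~V. de Hoop, J.~Ilmavirta and V.~Katsnelson,
\emph{Spectral rigidity for spherically symmetric manifolds with boundary},
J. Math. Pures Appl. \textbf{160} (2022), 54--98; arXiv:1705.10434.

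\bibitem{HIK24}
M.~V. de Hoop, J.~Ilmavirta and V.~Katsnelson,
\emph{Spherically symmetric terrestrial planets with discontinuities are spectrally rigid},
Comm. Math. Phys. \textbf{405} (2024), Article 31; arXiv:2302.14158. Statement numbers refer to the arXiv version.

\bibitem{HIK25}
M.~V. de Hoop, J.~Ilmavirta and V.~Katsnelson,
\emph{Principal spectral rigidity implies subprincipal spectral rigidity},
arXiv:2503.19866.

\bibitem{PT12}
G.~Popov and P.~Topalov,
\emph{Invariants of isospectral deformations and spectral rigidity},
Comm. Partial Differential Equations \textbf{37} (2012), 369--446.

\bibitem{PT16}
G.~Popov and P.~Topalov,
\emph{From K.A.M. tori to isospectral invariants and spectral rigidity of billiard tables},
arXiv:1602.03155.

\bibitem{Si}
K.~F. Siburg,
\emph{The Principle of Least Action in Geometry and Dynamics},
Lecture Notes in Math. 1844, Springer, 2004.

\bibitem{WZ}
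E.~Wiechert and K.~Zoeppritz,
\emph{\"Uber Erdbebenwellen},
Nachr. K\"onigl. Ges. Wiss. G\"ottingen (1907), 415--549.

\end{thebibliography}

\end{document}
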